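\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}
\def\eps{\epsilon}
\newcommand{\dr}{{\rm d}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks[4]

\title{Planar two-loop master integrals for Bhabha scattering: Goncharov polylogarithms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We express all 23 master integrals of the first planar two-loop family for massive Bhabha scattering through Goncharov polylogarithms, to all orders in $\eps$. For the complete family such a representation was known only up to weight four, because one square root in the differential equations defines a K3 surface. This obstruction disappears when the two lepton lines are given different masses. The four square roots of the more general problem had been considered non-rationalizable. We rationalize them simultaneously, which turns the alphabet into twenty polynomials. We then integrate along three straight segments and determine the boundary constants in terms of Gamma functions. The resulting formula also gives, to all orders, the 37 master integrals of the corresponding family for $\mu e$ scattering with two non-zero masses.
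}

\begin{document}
\maketitle

\section{Introduction}

The two-loop integrals for Bhabha scattering with a finite electron mass have long been a testing ground for analytic methods. Early results came from Mellin--Barnes representations \cite{Smirnov} and from differential equations (DE) \cite{Kotikov,GR}, see refs.~\cite{Bonciani,Czakon}. Henn and Smirnov \cite{HS} brought the DE for the first planar family to the canonical form of ref.~\cite{Henn}. This expresses the 23 master integrals $f_1,\dots,f_{23}$ as Chen iterated integrals \cite{Chen}. Up to weight four they obtained Goncharov polylogarithms \cite{Goncharov} for all of them except $f_{11}$, which involves an additional square root.

Festi and van Straten \cite{FvS} proved that this root defines a K3 surface, so that it cannot be rationalized. Heller, von Manteuffel and Schabinger \cite{HMS} showed by direct integration that the five-line integral behind $f_{11}$ is nevertheless polylogarithmic at every order. Duhr, Smirnov and Tancredi \cite{DST} gave a compact elliptic representation of its weight-four part and treated the second planar family. Heller \cite{Heller} derived canonical DE for the first family with two different masses. He regarded their four square roots as non-rationalizable, and solved the DE up to weight four by matching an ansatz.

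Beyond weight four, the K3 root propagates from $f_{11}$ into the six- and seven-line integrals $f_{20},\dots,f_{23}$. To our knowledge it has remained open whether these are then still polylogarithms. The canonical form does not decide the question, since iterated integrals of algebraic $\dr\log$ forms need not be polylogarithmic \cite{BD}.

Here we answer it, for equal and for unequal masses. We consider
\begin{equation}\label{family}
G_{a_1,\dots,a_9}=\int\frac{\dr^Dk_1}{i\pi^{D/2}}\frac{\dr^Dk_2}{i\pi^{D/2}}\prod_{j=1}^9 D_j^{-a_j}\,,\qquad D=4-2\eps\,,\qquad a_8,a_9\le0\,,
\end{equation}
with
\begin{align}
D_1&=m_1^2-k_1^2\,, & D_2&=m_2^2-(k_1+p_1+p_2)^2\,, & D_3&=m_1^2-k_2^2\,,\nn\\
D_4&=m_2^2-(k_2+p_1+p_2)^2\,, & D_5&=-(k_1+p_1)^2\,, & D_6&=-(k_1-k_2)^2\,,\nn\\
D_7&=-(k_2-p_3)^2\,, & D_8&=-(k_2+p_1)^2\,, & D_9&=-(k_1-p_3)^2\,.
\end{align}
Here $p_1^2=p_3^2=m_1^2$, $p_2^2=p_4^2=m_2^2$, $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$ and $u=2m_1^2+2m_2^2-s-t$. Bhabha scattering is the case $m_1=m_2$.

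We will show that, for every $n$, the $\eps^n$ coefficient of each canonical master integral is a $\mathbb{Q}$-linear combination of products of Goncharov polylogarithms, $\zeta$ values and $\log2$, of total weight $n$. The indices of the polylogarithms come from three explicit lists that do not depend on $n$. The result is eq.~(\ref{main}) for $\mu e$ scattering and eq.~(\ref{bhabha}) for Bhabha scattering.

The key observation is that the K3 surface lies in a three-dimensional space of two-mass kinematics on which all roots can be rationalized. Two equal-mass points can therefore be joined by rational curves that pass through unequal masses. Auxiliary variables are a familiar tool in the DE method, see e.g.\ ref.~\cite{Papadopoulos}, and equal-mass results served as boundary values for unequal masses in refs.~\cite{Heller,KW}. We use the relation between the two problems in both directions. The canonical DE of refs.~\cite{HS,Heller} are taken as input and are not rederived.

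The plan is as follows. In section~\ref{sec:kin} we rationalize the roots and describe the region where the integrals are analytic. In section~\ref{sec:de} we factorize the alphabet, give the boundary values and solve the DE. Section~\ref{sec:out} contains a discussion. Two appendices supply the details of the factorization and of the boundary values.

\section{Kinematics with two masses}
\label{sec:kin}

\subsection{Definitions}

With $\lambda(a,b,c)=(a-b-c)^2-4bc$, the four roots are
\begin{equation}\label{roots}
r_s=\sqrt{\lambda(s,m_1^2,m_2^2)}\,,\quad r_u=\sqrt{\lambda(u,m_1^2,m_2^2)}\,,\quad r_i=\sqrt{t(t-4m_i^2)}\,,\quad i=1,2\,.
\end{equation}
We work in the Euclidean region $t<0$, $s<(m_1-m_2)^2$, and take them positive there. By the symmetry of the graph we may assume $m_2\le m_1$.

In units where $t=-4$, let
\begin{equation}\label{pq}
\mu_i=\frac{r_i}{4}\,,\qquad p=\frac{r_u+r_s}{4}\,,\qquad q=\frac{r_u-r_s}{4}\,,\qquad \sigma=m_1^2+m_2^2-s\,.
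\end{equation}
The $\mu_i$ are the shifted masses familiar from soft expansions \cite{PRZ}. We have $r_s^2=\sigma^2-4m_1^2m_2^2$ and $r_u^2=(\sigma+4)^2-4m_1^2m_2^2$. The difference gives $\sigma=2(pq-1)$, and hence
\begin{equation}\label{inv}
m_i^2=\mu_i^2-1\,,\qquad s=\mu_1^2+\mu_2^2-2pq\,,\qquad u=\mu_1^2+\mu_2^2+2pq\,.
\end{equation}
The only remaining relation is $\sigma^2-r_s^2=4m_1^2m_2^2$, which becomes
\begin{equation}\label{quartic}
(p^2-1)(q^2-1)=(\mu_1^2-1)(\mu_2^2-1)\,.
\end{equation}
In the Euclidean region $p>q>0$ and $pq>1$. It follows that $p,q,\mu_1,\mu_2$ all exceed one.

\subsection{Rationalization of the square roots}
\label{sec:rat}

We introduce a variable $w$ that splits eq.~(\ref{quartic}) into two equations,
\begin{equation}\label{split}
(\mu_1+1)(\mu_2-1)=w\,(p+1)(q+1)\,,\qquad (p-1)(q-1)=w\,(\mu_1-1)(\mu_2+1)\,.
\end{equation}
For given $p,\mu_1,w$, these are \emph{linear} in $q$ and $\mu_2$. We set
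\begin{equation}\label{par1}
p=\frac{1+v}{1-v}\,,\qquad \mu_1=\frac{1+y}{1-y}\,,
\end{equation}
so that $-t/m_1^2=(1-y)^2/y$, and abbreviate
\begin{equation}
M=1-v+w(1-y)\,,\qquad N=v(1-y)+w(1-v)y\,,\qquad \Delta=v-w^2y\,.
\end{equation}
These polynomials obey $N-wyM=(1-y)\Delta$ and $vM-wN=(1-v)\Delta$. The solution of eq.~(\ref{split}) is
\begin{align}\label{par2}
q+1&=\frac{2N}{(1-y)\Delta}\,, & q-1&=\frac{2wyM}{(1-y)\Delta}\,,\nn\\
\mu_2+1&=\frac{2vM}{(1-v)\Delta}\,, & \mu_2-1&=\frac{2wN}{(1-v)\Delta}\,.
\end{align}
Indeed, both sides of eq.~(\ref{quartic}) are now equal to $16vwyMN/K^2$, where
\begin{equation}
K=(1-v)(1-y)\Delta\,.
\end{equation}
Thus the invariants and all four roots are rational functions of $v,w,y$. Eqs.~(\ref{split}) and (\ref{par1}) give the inverse map, which is rational in the roots.

The solutions of eq.~(\ref{quartic}) with $p,q,\mu_1,\mu_2>1$ correspond exactly to the region
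\begin{equation}
\mathcal R=\{\,0<v<1\,,\ 0<y<1\,,\ w>0\,,\ \Delta>0\,\}\,.
\end{equation}
To see this, note that the first three conditions imply $M,N>0$, so that eq.~(\ref{par2}) gives $q,\mu_2>1$ precisely when $\Delta>0$. Moreover, eq.~(\ref{split}) implies
\begin{equation}
w^2=\frac{p-1}{p+1}\;\frac{q-1}{q+1}\;\frac{\mu_2-1}{\mu_2+1}\;\frac{\mu_1+1}{\mu_1-1}\,,
\end{equation}
so that $w<1$ for $m_2\le m_1$.

Two subsets of $\mathcal R$ will be important. On the surface $y=v$ we have $p=\mu_1$, $q=\mu_2=(1+w)/(1-w)$ and $s=(\mu_1-\mu_2)^2$. On the line $y=v=w$ the masses are equal and $s=0$.

\subsection{Analytic structure of the integrals}
\label{sec:an}

The Symanzik polynomials of the double box are
\begin{align}\label{UF}
\mathcal U={}&\alpha_{125}\,\alpha_{347}+\alpha_6(\alpha_{125}+\alpha_{347})\,,\nn\\
\mathcal F={}&(\alpha_{347}+\alpha_6)(m_1^2\alpha_1^2+m_2^2\alpha_2^2+\sigma\alpha_1\alpha_2)
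+(\alpha_{125}+\alpha_6)(m_1^2\alpha_3^2+m_2^2\alpha_4^2+\sigma\alpha_3\alpha_4)\nn\\
&+\alpha_6\big[2m_1^2\alpha_1\alpha_3+2m_2^2\alpha_2\alpha_4+\sigma(\alpha_1\alpha_4+\alpha_2\alpha_3)-t\,\alpha_5\alpha_7\big]\,,
\end{align}
where $\alpha_{ijk}=\alpha_i+\alpha_j+\alpha_k$. Other integrals of the family involve the same polynomials, with shifted exponents, polynomial numerators, or some $\alpha_j$ set to zero.

Throughout $\mathcal R$ the quantities $m_1^2$, $m_2^2$, $\sigma$ and $-t$ are positive. Hence $\mathcal F$ consists of a fixed set of monomials with positive coefficients, and a single sector decomposition \cite{BH,BW} applies to the whole region. In each sector, $\mathcal U$ and $\mathcal F$ are monomials times functions without zeros on the closed sector. We obtain the standard conclusion that every coefficient of the $\eps$ expansion of $G_{a_1,\dots,a_9}$ is analytic near each point of $\mathcal R$. This includes the points with $s=0$.

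\section{Master integrals and differential equations}
\label{sec:de}

\subsection{System of differential equations}
\label{sec:input}

For $m_1=m_2=m$ we write $-s/m^2=(1-x)^2/x$. We denote by $f(x,y)$ the vector of the 23 canonical integrals of ref.~\cite{HS}, normalized with the factor $(m^2)^{2\eps}e^{2\eps\gamma_{\rm E}}$.

For unequal masses we denote by $h$ the basis of ref.~\cite{Heller}. We normalize it with $(m_1^2)^{2\eps}e^{2\eps\gamma_{\rm E}}$ in place of $s^{2\eps}e^{2\eps\gamma_{\rm E}}$, which adds a multiple of $\dr\log(m_1^2/s)$ to the DE. We use three results from sections 3 and 4 of that paper.
\begin{enumerate}
\item The family has 37 master integrals. Apart from the normalization, the components of $h$ are combinations of the integrals (\ref{family}) with coefficients rational in $\eps$, the invariants and the roots (\ref{roots}).
\item They satisfy $\dr h=\eps\sum_k A_k\,\dr\log l_k\;h$, with constant rational matrices $A_k$. The twenty letters $l_k$ are dimensionless ratios formed from
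\begin{gather}
m_1^2\,,\quad m_2^2\,,\quad s\,,\quad t\,,\quad r_s^2+st\,,\quad r_s\,,\quad r_u\,,\quad r_i\,,\quad r_i+t\,,\nn\\
m_1^2-m_2^2\pm s+r_s\,,\qquad u-m_1^2-m_2^2+r_u\,,\qquad t(u-s)+r_1r_2\,,\label{letters}
\end{gather}
and six of the sums $r_s\pm r_u\pm r_i$.
\item At equal masses the basis reduces to that of ref.~\cite{HS}, up to rational factors. That is,
\begin{equation}\label{E}
h\big|_{m_1=m_2}=E\,f\,,
\end{equation}
with a constant rational $37\times23$ matrix $E$ of rank 23.
\end{enumerate}
The $A_k$ and the basis are listed in the ancillary files of ref.~\cite{Heller}. Our argument does not depend on the values of the entries of $A_k$ and $E$.

\subsection{The alphabet in the new variables}

As shown in appendix~\ref{app:fac}, every expression in the second item factorizes over twenty polynomials. Five of them are independent of $y$,
\begin{equation}\label{al0}
v\,,\quad 1-v\,,\quad w\,,\quad 1+w\,,\quad v-w\,.
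\end{equation}
Eleven are linear in $y$,
\begin{equation}\label{al1}
y\,,\quad 1\pm y\,,\quad y-v\,,\quad 1-vy\,,\quad 1-wy\,,\quad v+wy\,,\quad \Delta\,,\quad M\,,\quad N\,,\quad L=vM+wN\,.
\end{equation}
The last four are quadratic in $y$,
\begin{align}\label{al2}
R_-&=vN-wyM\,, & S_1&=(1-v)\Delta-w(1-y)M\,,\nn\\
R_+&=N-vwyM\,, & S_2&=(1-v)y\Delta-v(1-y)N\,.
\end{align}
The DE therefore take the form
\begin{equation}\label{de}
\dr h=\eps\sum_{\ell}C_\ell\;\dr\log\ell\;\,h\,,
\end{equation}
where $\ell$ runs over eqs.~(\ref{al0})--(\ref{al2}). The $C_\ell$ are integer linear combinations of the $A_k$ and the unit matrix.

Some letters vanish inside $\mathcal R$, and our path will meet their zeros. We therefore show that \emph{every coefficient $h^{(n)}$ of $h=\sum_n\eps^nh^{(n)}$ is holomorphic near each point of $\mathcal R$}.

By section~\ref{sec:an} and the first item above, $h^{(n)}$ is meromorphic there, and it vanishes for sufficiently negative $n$. Suppose that $h^{(n-1)}$ is holomorphic. By eq.~(\ref{de}), $\dr h^{(n)}$ then has at most simple poles. A pole of $h^{(n)}$ along a hypersurface would produce at least a double pole in $\dr h^{(n)}$. Thus $h^{(n)}$ has no polar hypersurface and is holomorphic, which completes the induction.

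In particular, eq.~(\ref{E}) extends by continuity to $s=0$, where it reads
\begin{equation}\label{start}
h\big|_{y=v=w}=E\,f(1,w)\,.
\end{equation}

\subsection{Integration along a line}
\label{sec:line}

Goncharov polylogarithms are given by the recursion
\begin{equation}
G(a_1,\dots,a_n;z)=\int_0^z\frac{\dr z'}{z'-a_1}\,G(a_2,\dots,a_n;z')\,,
\end{equation}
except when all $n$ indices vanish, in which case $G=\log^n(z)/n!$. An equation $\partial_\tau F=\eps\sum_a B_a F/(\tau-a)$ with constant matrices $B_a$ has the fundamental solution
\begin{equation}\label{U}
U=\sum_{n\ge0}\eps^n\sum_{a_1,\dots,a_n}B_{a_1}\cdots B_{a_n}\;G(a_1-\tau_0,\dots,a_n-\tau_0;\,\tau-\tau_0)\,.
\end{equation}
For $\tau\to\tau_0$ it behaves as $(\tau-\tau_0)^{\eps B_{\tau_0}}$, where $B_{\tau_0}=0$ if $\tau_0$ is not a pole.

Suppose that a solution $F=UF_0$ is holomorphic at $\tau_0$, order by order in $\eps$. Each order of $(\tau-\tau_0)^{\eps B_{\tau_0}}F_0$ is then a polynomial in $\log(\tau-\tau_0)$ with a finite limit, hence a constant. It follows that $B_{\tau_0}F_0=0$ and $F_0=F(\tau_0)$. We may thus write $F(\tau)=U\,F(\tau_0)$ even when $\tau_0$ is a pole, and all terms with $a_n=\tau_0$ drop out.

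\subsection{Boundary values at $s=0$}
\label{sec:bv}

We need $f(1,y)$ to all orders. In appendix~\ref{app:bv} we show that it is fixed by the six components $\phi=(f_1,f_2,f_3,f_9,f_{17},f_{18})$. At $x=1$,
\begin{equation}\label{rel}
f_{11}=f_{17}\,,\qquad f_{13}=\tfrac12(f_9-f_{17})\,,\qquad f_{14}=\tfrac14(3f_2+2f_3-2f_{18})\,,
\end{equation}
and the remaining fourteen components vanish.

The components $f_1$ and $f_3$ are constant. With $\omega_0=\dr\log y$ and $\omega_\pm=\dr\log[(1\pm y)^2/y]$, rows 2, 9, 17 and 18 of the DE of ref.~\cite{HS} are
\begin{align}\label{six}
\dr f_2&=-2\eps f_2\,\omega_-\,,\nn\\
\dr f_9&=\eps\,\big[(2f_3-f_2)\,\omega_0+f_9\,(\omega_+-2\omega_-)\big]\,,\nn\\
\dr f_{17}&=\eps\,\big[(2f_2-2f_1-4f_{18})\,\omega_0+f_{17}\,(\omega_++\omega_-)\big]\,,\nn\\
\dr f_{18}&=\eps\,\big[(f_{17}-f_9)\,\omega_0+2(f_3-f_{18})\,\omega_-\big]\,.
\end{align}
In the variable $\xi=(1-y)/(1+y)$ we have
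\begin{equation}
\omega_0=\dr\log\frac{1-\xi}{1+\xi}\,,\qquad \omega_+=-\dr\log(1-\xi^2)\,,\qquad \omega_-=\omega_++2\,\dr\log\xi\,.
\end{equation}
Let $U_1$ be the series (\ref{U}) for this system, with $\tau=\xi$, $\tau_0=0$ and indices $\{0,\pm1\}$. Then
\begin{equation}\label{phi}
\phi=U_1\,\phi_0\,,\qquad
\phi_0=\Big(c_1,\ -2^{-4\eps}c_2,\ -\tfrac12c_3,\ 2^{-4\eps}c_9,\ 0,\ 2^{-4\eps}c_{18}-\tfrac12c_3\Big)\,.
\end{equation}
The constants, also derived in appendix~\ref{app:bv}, are
\begin{align}\label{consts}
c_1&=e^{2\eps\gamma_{\rm E}}\,\Gamma(1+\eps)^2\,,\qquad\qquad
c_2=e^{2\eps\gamma_{\rm E}}\,\frac{\Gamma(1-\eps)^3\,\Gamma(1+2\eps)}{\Gamma(1-3\eps)}\,,\nn\\
c_3&=c_2\,\frac{\Gamma(1+\eps)\,\Gamma(1-4\eps)}{\Gamma(1-\eps)\,\Gamma(1-2\eps)}\,,\qquad
c_9=c_2\;4^{\eps}\,\pi\eps\tan(2\pi\eps)\,\frac{\Gamma(1-2\eps)}{\Gamma(1-\eps)^2}\,,\nn\\
c_{18}&=c_2\left[-\frac12+\frac{\pi^2\eps^2}{3}\,\frac{\Gamma(1-2\eps)^3\,\Gamma(1-3\eps)^2}{\Gamma(1-\eps)^6\,\Gamma(1-6\eps)}\right].
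\end{align}
Since $\log\Gamma(1+z)=-\gamma_{\rm E}z+\sum_{k\ge2}\zeta_k(-z)^k/k$, the $\eps^n$ coefficient of $\phi_0$ is a rational polynomial of weight $n$ in $\log2$ and the $\zeta_k$.

\subsection{Solution in terms of Goncharov polylogarithms}

Let $(v,w,y)\in\mathcal R$, with $w<1$, be a point where no letter vanishes. We reach it along the path
\begin{equation}\label{path}
(1,1,1)\ \longrightarrow\ (w,w,w)\ \longrightarrow\ (v,w,v)\ \longrightarrow\ (v,w,y)\,.
\end{equation}
The first segment is the line $s=0$, which we have just treated. The other two lie in $\mathcal R$, because on each of them $\Delta$ is linear and is positive at both ends.

\paragraph{Second segment.} Here $y=v$ and $w$ is fixed. The derivative $\partial_v+\partial_y$ annihilates $\log(y-v)$, so this letter drops out of the DE for $(\partial_v+\partial_y)h$. Since $h$ is holomorphic, we may restrict that equation to $y=v$. There we find
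\begin{align}
M&=(1-v)(1+w)\,, & N&=vM\,, & L&=v(1+w)M\,, & \Delta&=v(1-w^2)\,,\nn\\
R_-&=v(v-w)M\,, & R_+&=v(1-vw)M\,, & S_1&=(v-w)M\,, & S_2&=v^2(v-w)M\,.
\end{align}
Hence the poles in $v$ lie at
\begin{equation}\label{I2}
\{\,0\,,\ \pm1\,,\ w\,,\ 1/w\,\}\,.
\end{equation}
Let $U_2$ be the series (\ref{U}) with $\tau=v$, $\tau_0=w$ and these indices. The matrix $B_a$ is the sum of the $C_\ell$ with $\ell\neq y-v$, each multiplied by the order of the zero of $\ell|_{y=v}$ at $v=a$.

\paragraph{Third segment.} Here $v$ and $w$ are fixed. The poles in $y$ lie at
\begin{equation}\label{I3}
\Big\{\,0\,,\ \pm1\,,\ v\,,\ \frac1v\,,\ \frac1w\,,\ -\frac vw\,,\ \frac v{w^2}\,,\ \frac{1-v+w}{w}\,,\ \frac{v}{v-w+vw}\,,\ \frac{v(1-v+2w)}{w(2v-w+vw)}\,\Big\}
\end{equation}
and at the eight roots of the quadratics (\ref{al2}). Let $U_3$ be the series (\ref{U}) with $\tau=y$, $\tau_0=v$ and these nineteen indices. Now $B_a=C_\ell$ when $a$ is a root of $\ell$. The matrices of coinciding roots are added, and roots at infinity are omitted.

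An index can lie on the third segment. For instance, $s\propto S_1S_2$ is positive at its start and may be negative at its end. We pass such a point by a small deformation of the contour, the same in all terms. The side is irrelevant, because $h$ is holomorphic there.

\paragraph{Result.} Applying section~\ref{sec:line} to both segments, and starting from eq.~(\ref{start}), we obtain
\begin{equation}\label{main}
\boxed{\;h(v,w,y)=U_3\;U_2\;E\,f(1,w)\;}
\end{equation}
with $f(1,w)$ given by eqs.~(\ref{rel}) and (\ref{phi}). All matrices in this formula are rational, and each power of $\eps$ comes with one unit of weight. Therefore $h^{(n)}$ is a $\mathbb Q$-linear combination of products
\begin{equation}\label{form}
\kappa\;\,G\Big(\vec a\,;\frac{1-w}{1+w}\Big)\;G\big(\vec b-w\,;\,v-w\big)\;G\big(\vec c-v\,;\,y-v\big)
\end{equation}
of total weight $n$. Here $\kappa$ is a monomial in $\log2$ and the $\zeta_k$, and the shifts act on every index. The entries of $\vec a$ belong to $\{0,\pm1\}$, those of $\vec b$ to the list (\ref{I2}), and those of $\vec c$ to the nineteen indices of the third segment. At zeros of the letters, $h$ follows by continuity.

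\subsection{Equal masses}

For $m_1=m_2=m$, eq.~(\ref{quartic}) reads $(p^2-1)(q^2-1)=m^4$. Together with $x+1/x=2(pq-1)/m^2$ and eq.~(\ref{split}), this gives
\begin{equation}
x=\frac{(p+1)(q-1)}{m^2}\,,\qquad w=\frac{(p-1)(q-1)}{m^2}\,,\qquad w+\frac1w=\frac{2(pq+1)}{m^2}=\frac{u}{m^2}-2\,.
\end{equation}
In terms of $0<x<1$ and $0<y<1$ we thus have
\begin{equation}\label{k3}
w+\frac1w=x+\frac1x+y+\frac1y-2\,,\qquad 0<w<1\,,\qquad v=\frac wx\,.
\end{equation}
The root called $Q$ in ref.~\cite{HS} equals $(1+w)/(1-w)$. No letter vanishes at these points, since $p>\mu_1=\mu_2>q$ and $s<0$.

Let $E'$ be any rational matrix with $E'E=1$. Eqs.~(\ref{E}) and (\ref{main}) give
\begin{equation}\label{bhabha}
\boxed{\;f(x,y)=E'\;U_3\;U_2\;E\,f(1,w)\;}
\end{equation}
with $v$ and $w$ as in eq.~(\ref{k3}). All 23 Bhabha master integrals are therefore combinations of the products (\ref{form}), at every weight.

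Eq.~(\ref{k3}) is the K3 surface of ref.~\cite{FvS}. In our variables it is the quartic
\begin{equation}
vw(1-y)^2=(1-v)(v-w^2)\,y\,.
\end{equation}
Its lack of a rational parametrization says nothing about the three-dimensional space that contains it. The path (\ref{path}) leaves the surface at $(w,w,w)$ and returns to it at the endpoint.

\section{Discussion and outlook}
\label{sec:out}

We have shown that the first planar two-loop family is polylogarithmic to all orders in $\eps$, for Bhabha scattering and for $\mu e$ scattering with two non-zero masses. This extends the weight-four results of refs.~\cite{HS,Heller} to arbitrary weight, and the all-order statement of ref.~\cite{HMS} from the five-line integral to the whole family. The solution requires neither an ansatz nor a numerical fit of constants.

The explicit formulas refer to the Euclidean region, but the conclusion holds in the physical regions as well. Any path of analytic continuation in $(v,w,y)$ can be deformed into straight segments. The letters are polynomials on each segment, so that eq.~(\ref{U}) applies again, with algebraic indices.

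The representation is not minimal. The roots of the quadratics (\ref{al2}) depend on our choice of path, and the two-dimensional harmonic polylogarithms of ref.~\cite{HS} are more economical where they apply. We have not tabulated the expansion or studied its numerical efficiency.

The variables of section~\ref{sec:rat} apply to any canonical system whose letters are rational in the invariants and the four roots (\ref{roots}), at any loop order. They do not by themselves settle the second planar Bhabha family \cite{DST} or the two-mass H-graph \cite{KW}, which contain further roots. The non-planar Bhabha family involves elliptic integrals \cite{Delto} and lies outside our discussion. For the first two problems, it seems worthwhile to ask whether additional scales can remove the obstruction as they do here.

\appendix

\section{Factorization of the letters}
\label{app:fac}

In the units $t=-4$, eqs.~(\ref{pq}) and (\ref{inv}) give
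\begin{gather}
r_s=2(p-q)\,,\qquad r_u=2(p+q)\,,\qquad r_i+t=4(\mu_i-1)\,,\nn\\
u-m_1^2-m_2^2+r_u=2(p+1)(q+1)\,,\qquad t(u-s)+r_1r_2=16(\mu_1\mu_2-pq)\,,\nn\\
m_1^2-m_2^2+s\pm r_s=2\big[\mu_1^2-1-(p\pm1)(q\mp1)\big]\,.\label{A1}
\end{gather}
The sums $r_s\pm r_u\pm r_i$ are equal to $4(p\pm\mu_i)$ or $-4(q\pm\mu_i)$. Using eq.~(\ref{quartic}), we also have
\begin{equation}
r_s^2+st=4(p^2+q^2-\mu_1^2-\mu_2^2)=4(pq-\mu_1\mu_2)(pq+\mu_1\mu_2)\,.
\end{equation}

The factors $p\pm1$, $q\pm1$ and $\mu_i\pm1$, and hence $m_i^2$, factorize by eqs.~(\ref{par1}) and (\ref{par2}). Sums and differences of these factors give $\mu_2=L/[(1-v)\Delta]$ and
\begin{align}
p-\mu_1&=\frac{2(v-y)}{(1-v)(1-y)}\,, & p+\mu_1&=\frac{2(1-vy)}{(1-v)(1-y)}\,,\nn\\
q-\mu_1&=\frac{2y(w-v)(1+w)}{(1-y)\Delta}\,, & q+\mu_1&=\frac{2(v+wy)(1-wy)}{(1-y)\Delta}\,,\nn\\
p-\mu_2&=\frac{2(v-w)(v+wy)}{(1-v)\Delta}\,, & p+\mu_2&=\frac{2v(1+w)(1-wy)}{(1-v)\Delta}\,,\nn\\
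q-\mu_2&=\frac{2w(y-v)(1-vy)}{K}\,, & q+\mu_2&=\frac{2MN}{K}\,,\nn\\
p-q&=\frac{2R_-}{K}\,, & p+q&=\frac{2R_+}{K}\,.
\end{align}
From $Kpq=(1+v)(N+wyM)$ and $K\mu_1\mu_2=(1+y)L$ we find
\begin{equation}
pq-\mu_1\mu_2=\frac{2(v-y)(v-w)(1-wy)}{K}\,,\qquad pq+\mu_1\mu_2=\frac{2(1-vy)(1+w)(v+wy)}{K}\,.
\end{equation}

The last line of eq.~(\ref{A1}) becomes
\begin{equation}
m_1^2-m_2^2+s+r_s=\frac{8yS_1}{(1-y)K}\,,\qquad m_1^2-m_2^2+s-r_s=\frac{8S_2}{(1-y)K}\,.
\end{equation}
The product of these two expressions is $4m_1^2s$, so that $s=4S_1S_2/K^2$. Finally,
\begin{equation}
m_1^2-m_2^2-s+r_s=\frac{(p-1)(q+1)}{m_1^2}\,(m_1^2-m_2^2+s+r_s)=\frac{8v(1-y)NS_1}{K^2}\,.
\end{equation}
This covers all letters of section~\ref{sec:input}.

\section{Derivation of the boundary values}
\label{app:bv}

We set $m_1=m_2=1$ and $T=-t$, and omit the indices $a_8=a_9=0$. From ref.~\cite{HS} we need $f_i=e^{2\eps\gamma_{\rm E}}g_i$ with
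\begin{gather}
g_1=\eps^2G_{2,0,2,0,0,0,0}\,,\qquad g_2=\eps^2t\,G_{0,0,0,0,2,2,1}\,,\qquad g_3=\eps^2\,\frac{1+4\eps}{1+\eps}\,G_{0,0,1,0,2,2,0}\,,\nn\\
g_9=-2\eps^3r_1\,G_{1,0,0,0,1,1,2}\,,\qquad g_{11}=4\eps^4r_u\,G_{0,1,1,0,1,1,1}\,,\nn\\
g_{15}=4\eps^4r_s\,G_{1,0,1,1,1,1,0}\,,\qquad g_{17}=4\eps^4r_1\,G_{1,0,1,0,1,1,1}\,.
\end{gather}
The first three are nested tadpoles and bubbles. The standard one-loop formulas give $f_1=c_1$, $f_2=-c_2T^{-2\eps}$ and $f_3=-c_3/2$.

\subsection{Relations at $s=0$}

The integrals numbered 4--8, 10, 12, 15 and 19--23 in ref.~\cite{HS} carry an overall factor $\sqrt{-s}$ or $s$. They vanish at $x=1$ by section~\ref{sec:an}.

At $s=0$, the polynomials (\ref{UF}) contain $\alpha_1,\dots,\alpha_4$ only through $\alpha_1+\alpha_2$ and $\alpha_3+\alpha_4$. The integrals then depend on $a_1,\dots,a_4$ only through $a_1+a_2$ and $a_3+a_4$. Since also $r_u=r_1$, we have $f_{11}=f_{17}$.

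With $X=x+1/x$, $Y=y+1/y$ and $w$ from eq.~(\ref{k3}), row 11 of the DE of ref.~\cite{HS} is
\begin{align}
\frac{\dr f_{11}}{\eps}={}&f_{11}\,\dr\log\frac{(X+Y)^3(X+Y-4)^5}{(X-2)^2(Y-2)^2}-(2f_1+4f_2+4f_3+4f_6-8f_{14})\,\dr\log w\nn\\
&-2f_8\,\dr\log\frac{1-xw}{x-w}+(4f_{13}-2f_9)\,\dr\log\frac{x(1-yw)^2}{yw(1-x)^2}\,.
\end{align}
In the last term we used $(y-w)(1-yw)/(yw)=(1-x)^2/x$. At $x=1$, where $w=y$, the pole in $x$ must cancel. This gives $f_{11}=f_9-2f_{13}$. The $y$ component then reduces to
\begin{equation}
\dr f_{11}=\eps\,\big[f_{11}\,(\omega_++\omega_-)-(2f_1+4f_2+4f_3-8f_{14})\,\omega_0\big]\,.
\end{equation}
Comparison with the equation for $f_{17}$ in eq.~(\ref{six}) gives the last relation in eq.~(\ref{rel}).

It remains to show that $f_{16}=0$ at $x=1$. Let a prime denote $\partial/\partial\log x$ at $x=1$. Rows 8 and 15 of the DE give
\begin{equation}\label{B1}
f_8'=\eps\,(-2f_1-4f_3+2f_8')\,,\qquad f_{15}'=\eps\,(4f_{16}-2f_8')\,.
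\end{equation}
On the other hand, $f_{15}'=-8\eps^4e^{2\eps\gamma_{\rm E}}G_{1,0,2,0,1,1,0}$ by definition. Integration by parts with $\partial_{k_2}\cdot(k_2-k_1)$ reduces this integral to tadpoles and bubbles,
\begin{equation}
\eps\,G_{1,0,2,0,1,1,0}=G_{0,0,3,0,1,1,0}-G_{1,0,3,0,1,0,0}=e^{-2\eps\gamma_{\rm E}}\,\frac{c_3-c_1}{2\eps(1-2\eps)}\,.
\end{equation}
The first equation in (\ref{B1}) gives $f_8'=2\eps(c_3-c_1)/(1-2\eps)$. Thus $f_{15}'=-2\eps f_8'$, and the second equation gives $f_{16}=0$.

\subsection{The limit $t\to0$}

For $T\to0$ we have $\sqrt T\simeq2\xi$ and $r_1\simeq2\sqrt T$. The general solution of eq.~(\ref{six}) behaves as
\begin{gather}
f_9\simeq c_9\,T^{-2\eps}\,,\qquad f_{18}\simeq-\tfrac12c_3+c_{18}\,T^{-2\eps}\,,\nn\\
f_{17}\simeq c_{17}\,T^{\eps}+2\eps\sqrt T\left[\frac{c_1-c_3}{1-2\eps}+\frac{c_2+2c_{18}}{1-6\eps}\,T^{-2\eps}\right],\label{asy}
\end{gather}
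with three integration constants $c_9,c_{17},c_{18}$. We determine them for $0<\eps<1/6$ and continue analytically in $\eps$.

For $f_9$, integrating out the massless bubble gives
\begin{equation}
G_{1,0,0,0,1,1,2}=\frac{\Gamma(1-\eps)\Gamma(-\eps)\Gamma(1+2\eps)}{\Gamma(1-2\eps)}\int_0^1\dr\beta\int_0^\infty\dr\alpha\;\frac{\beta^\eps\,(1+\alpha)^{-1+3\eps}}{[\alpha^2+T\beta(1-\beta)]^{1+2\eps}}\,.
\end{equation}
We rescale $\alpha\to\sqrt T\alpha$. By monotone convergence, $T^{1/2+2\eps}$ times the double integral tends to
\begin{equation}
\frac{\sqrt\pi\,\Gamma(\frac12+2\eps)}{2\,\Gamma(1+2\eps)}\;\frac{\Gamma(\frac12-\eps)\,\Gamma(\frac12-2\eps)}{\Gamma(1-3\eps)}\,.
\end{equation}
The reflection and duplication formulas then give $c_9$ as in eq.~(\ref{consts}).

For $f_{17}$ we use $G_{1,0,1,0,1,1,1}=\Gamma(1+2\eps)\int\mathcal U^{-1+3\eps}\mathcal F^{-1-2\eps}$, with $\alpha_2=\alpha_4=0$ and $\alpha_5+\alpha_6+\alpha_7=1$. We rescale $\alpha_1$ and $\alpha_3$ by $\sqrt T$. As $T\to0$, the polynomials $\mathcal U$ and $\mathcal F/T$ decrease to
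\begin{equation}
\mathcal U_0=\alpha_5\alpha_6+\alpha_6\alpha_7+\alpha_5\alpha_7\,,\qquad
\mathcal F_0=\alpha_5\alpha_6\alpha_7+(\alpha_6+\alpha_7)\alpha_1^2+(\alpha_5+\alpha_6)\alpha_3^2+2\alpha_6\alpha_1\alpha_3\,,
\end{equation}
so monotone convergence applies again. The quadratic form in $\alpha_1,\alpha_3$ has determinant $\mathcal U_0$. In polar coordinates adapted to it,
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\dr\alpha_1\,\dr\alpha_3\;\mathcal F_0^{-1-2\eps}=\frac{\theta_6}{4\eps\sqrt{\mathcal U_0}}\,(\alpha_5\alpha_6\alpha_7)^{-2\eps}\,,\qquad \cot\theta_j=\frac{\alpha_j}{\sqrt{\mathcal U_0}}\,.
\end{equation}
The pairwise products of the three cotangents add up to one, so $\theta_5+\theta_6+\theta_7=\pi$. The rest of the integrand is symmetric in $\alpha_5,\alpha_6,\alpha_7$, and we may replace $\theta_6$ by $\pi/3$. This is the usual symmetrization of eikonal integrals, cf.\ ref.~\cite{PRZ}. After $\alpha_j\to1/\alpha_j$ a Dirichlet integral remains, and we find
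\begin{equation}
\lim_{T\to0}T^{2\eps}\,G_{1,0,1,0,1,1,1}=\frac{\pi\,\Gamma(1+2\eps)}{12\,\eps}\;\frac{\Gamma(\frac12-\eps)^3}{\Gamma(\frac32-3\eps)}\,.
\end{equation}
Hence $f_{17}=O(T^{1/2-2\eps})$, which forces $c_{17}=0$. Matching the leading term to eq.~(\ref{asy}) gives
\begin{equation}
c_{18}=-\frac{c_2}{2}+\frac{\pi\eps^2}{3}\,e^{2\eps\gamma_{\rm E}}\,\frac{\Gamma(1+2\eps)\,\Gamma(\frac12-\eps)^3}{\Gamma(\frac12-3\eps)}\,.
\end{equation}
By the duplication formula, this is the value in eq.~(\ref{consts}). Setting $T^{-2\eps}\simeq2^{-4\eps}\xi^{-4\eps}$ in eq.~(\ref{asy}) yields $\phi_0$.

As a check, eqs.~(\ref{rel}) and (\ref{phi}) reproduce the vector $f^{(0)}$ of ref.~\cite{HS}. Expanding eq.~(\ref{asy}) to order $\eps^4$ gives
\begin{equation}
f_{11}^{(4)}(1,y)\simeq(1-y)\Big[\tfrac{16}{3}\pi^2\big(1-\log(1-y)\big)-16\zeta_3\Big]\,,
\end{equation}
in agreement with the $y\to1$ limit of the closed expression given there.

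\end{document}
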